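\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\fa{{\mathcal F}}
\def\re{{\mathbb R}}
\def\ve{{\varepsilon}}
\DeclareMathOperator{\sing}{sing}

\title{A short proof of complete stability for foliations with Bott-Morse singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Complete Stability Theorem of Sc\'ardua and Seade for codimension one foliations whose singularities are Bott-Morse centers. The main step takes place in a single chart: if the chart misses one member of a maximal interval of compact leaves, then the plaques outside this family form an interval. This holds in regular and singular charts alike. The proof uses no closed transversals or limit sets and quotes no stability theorem. It includes Reeb's nonsingular case.
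\end{abstract}

\section*{Introduction}

One compact leaf can determine a whole foliation. Reeb \cite{Reeb} proved that a transversally oriented codimension one foliation of a closed connected manifold is a fibration over the circle as soon as it has a compact leaf with finite fundamental group. When there are singular submanifolds of center type, as for the orbits of an isometric action of cohomogeneity one, the circle should be replaced by an interval. Sc\'ardua and Seade established this in \cite[Theorem A]{SS1}, and the purpose of this article is to give a simpler proof of their Complete Stability Theorem:

\medskip
\noindent{\bf Theorem A.} {\sl Let $M$ be a closed connected manifold and $\fa$ a codimension one foliation on $M$ whose singularities are Bott-Morse of center type. Suppose that some leaf is compact with finite fundamental group, or that some component of $\sing(\fa)$ has codimension at least $3$ and finite fundamental group. Then:
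\begin{itemize}
\item[\rm (i)] Every leaf is compact and stable, and its fundamental group is finite.
\item[\rm (ii)] If $\fa$ is transversally orientable and $\sing(\fa)\neq\emptyset$, then $\sing(\fa)$ has exactly two components $N_0,N_1$. There is a Bott-Morse function $f\colon M\to[0,1]$ with critical set $\sing(\fa)$ and $N_i=f^{-1}(i)$, which over $(0,1)$ is a fiber bundle whose fibers are the leaves.
\end{itemize}}

Connectedness of $M$, and the condition $\sing(\fa)\ne\emptyset$ in (ii), are necessary and are understood in \cite{SS1}. That paper also takes $M$ oriented and of dimension at least $3$, which we shall not need.

The proof has a local part and a global part. We say that a compact leaf $K$ has a {\it product neighborhood} if some open neighborhood of it is diffeomorphic to $K\times(-1,1)$, with $K=K\times\{0\}$ and every $K\times\{t\}$ a leaf. In the next two statements $M$ is closed and connected, and $\fa$ is transversally oriented with Bott-Morse singularities of center type. The local part is known \cite{Reeb}, \cite[Theorem B]{SS1}; we prove its two cases together.

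\medskip
\noindent{\bf Theorem B.} {\sl Let $K$ be a compact leaf or a component of $\sing(\fa)$, with $\pi_1(K)$ finite. In the first case $K$ has a product neighborhood. In the second case some leaf is diffeomorphic to the unit normal bundle of $K$.}

\medskip
The global part does not mention fundamental groups.

\medskip
\noindent{\bf Theorem C.} {\sl Let $L$ be a compact leaf, and suppose that every leaf diffeomorphic to $L$ has a product neighborhood. Then all leaves are diffeomorphic to $L$. If $\sing(\fa)=\emptyset$, they are the fibers of a fibration of $M$ over the circle. Otherwise the conclusion of Theorem~{\rm A(ii)} holds.}

\medskip
The argument in \cite{SS1} develops holonomy and stability criteria for singular components. It uses sequences of nested spheres to keep limit leaves away from the singular set, and it draws on the proof of Reeb's global theorem to show that they are compact. It then counts the singular components by means of closed transversals and the limit sets of a transverse flow. Here Lemma~\ref{gap} controls regular and singular limit points at once, and the two singular components appear as the two ends of an interval of leaves. The stability of the singular set is a consequence and is never used. This also distinguishes the proof from the reduction to Reeb's theorem with boundary described by Rosati \cite[\S2]{Ro}, which presupposes that the leaves near the singular set are compact.

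Several ingredients are classical. Studying the frontier of a maximal family of compact leaves is Reeb's strategy, also followed in \cite{SS1}. The fact that a transversal cannot cross such a family without meeting all its leaves is used, for closed transversals, in textbook proofs of Reeb's theorem; see \cite[Chapter IV]{CL} and \cite[\S2.5]{MM}. The description of holonomy by germs of first integrals goes back to Haefliger \cite{Ha}. Our contribution is to run the global argument inside one chart, where the singularities cause no additional difficulty.

Everything is of class $C^\infty$. Sections 1 to 3 contain the whole proof of Theorem A. Section 4 records two further applications of Theorem C.

\section{Definitions and local models}

Let $m=\dim M$ and $S=\sing(\fa)$. Following \cite{SS1}, the singularities are {\it Bott-Morse of center type} if $S$ is a finite disjoint union of closed connected submanifolds of codimension at least $2$, near which $\fa$ has the singular form below. By a {\it leaf} we mean a leaf of the ordinary foliation $\fa|_{M\setminus S}$.

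\begin{Definition}
A {\it box} is a chart $V\cong D^{m-k}\times D^k$, a product of open round discs centered at $0$ with coordinates $(x,y)$, in which $\fa$ is given by the levels of a function $q$ of one of two kinds:
\begin{itemize}
\item {\it regular}: $k=1$, $V\cap S=\emptyset$ and $q=y$;
\item {\it singular}: $k\ge2$, $V\cap S=\{y=0\}$ and $q=|y|^2$.
\end{itemize}
The levels of $q$ are the {\it plaques} of $V$; we order them by the value of $q$. The {\it axis} of $V$ is the arc $s\mapsto(0,se_1)$, with $s\ge0$ in the singular case.
\end{Definition}

Every point of $M$ is the origin of arbitrarily small boxes. Plaques are connected, so each plaque other than $V\cap S$ lies in one leaf. The axis meets every plaque exactly once and is transverse to $\fa$ outside $S$.

A {\it transverse orientation} is given by a vector field $X$ on $M\setminus S$ transverse to $\fa$. A {\it first integral} on an open set is a smooth function whose differential vanishes along the leaves. A leaf is {\it stable} if each neighborhood $W$ of it contains a neighborhood $W'$ such that all leaves meeting $W'$ lie in $W$.

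A closed connected hypersurface in $M\setminus S$ tangent to $\fa$ is open and closed in a leaf, and so is a leaf. We shall find such hypersurfaces as graphs.

\begin{Lemma}\label{graph}
Let $\Sigma$ be a closed connected manifold and let $\Sigma\times(a,b)$, with coordinates $(z,s)$, be embedded as an open subset of $M\setminus S$. Let $u$ be a first integral on it with $\partial u/\partial s>0$, and let $J$ be an open interval contained in $u(\{z\}\times(a,b))$ for every $z$. Then $(z,s)\mapsto(z,u(z,s))$ is a diffeomorphism $u^{-1}(J)\to\Sigma\times J$, and each $u^{-1}(t)$, $t\in J$, is a leaf diffeomorphic to $\Sigma$.
\end{Lemma}

\begin{proof}
The map is a bijective local diffeomorphism. Hence each of these levels is a copy of $\Sigma$, and it is tangent to $\fa$.
\end{proof}

\section{First integrals and local stability}

\begin{proof}[Proof of Theorem B]
Consider germs $u$ of first integrals at points $p\in K$, vanishing on $K$. If $K$ is a leaf, call $u$ {\it positive} when $Xu(p)>0$. If $K\subset S$, call $u$ {\it positive} when $du(p)=0$ and its Hessian at $p$ is positive definite normally to $K$. A sum of positive germs at $p$ is positive.

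Take a box $V$ with $K\cap V=\{y=0\}$. One of $\pm q$ is positive along $K\cap V$. Any positive germ at a point of $K\cap V$ is a function of $y$ alone, so it continues uniquely along $K\cap V$ and stays positive. Thus the positive germs, with the sheaf topology, form a covering space of $K$. Since $\pi_1(K)$ is finite, a component of this covering has finitely many sheets. Adding its germs over each point gives a continuous section.

Cover $K$ by finitely many open sets $V_i\subset M$ carrying functions $u_i$ that represent this section along $K\cap V_i$. Put $u=\sum\rho_iu_i$, where $\rho_i$ has compact support in $V_i$ and $\sum\rho_i=1$ near $K$. At $p\in K$ all the $u_i$ defined there have the same germ, so $u$ has that germ too. Hence $u$ is a first integral near $K$, positive at every point of $K$.

If $K$ is a leaf, the flow of $X$ gives a collar $K\times[-\ve,\ve]$ on which $\partial u/\partial s>0$. Let $\delta>0$ be the minimum of $|u|$ on its boundary. Lemma~\ref{graph} with $J=(-\delta,\delta)$ gives a product neighborhood.

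If $K\subset S$, let $\Sigma$ be its unit normal bundle for some metric; it is connected. A thin tube around $K$, with $K$ removed, is $\Sigma\times(0,\ve]$, where $s$ is the distance to $K$. At $s=0$ we have $u=\partial u/\partial s=0$ and $\partial^2u/\partial s^2>0$. So $\partial u/\partial s>0$ on $\Sigma\times(0,\ve]$ for small $\ve$, and Lemma~\ref{graph} applies with $J=(0,\min_z u(z,\ve))$.
\end{proof}

\section{Complete stability}

\subsection{Proof of Theorem C}

Let $G$ be the union of the leaves diffeomorphic to $L$, and let $U$ be the component of $G$ containing $L$. By hypothesis $G$ is open, so $U$ is an open union of leaves. The product neighborhoods are charts for the space $B$ of leaves in $U$, and they can be shrunk to separate any two of these leaves. Thus $B$ is a connected $1$-manifold, and the projection $h\colon U\to B$ is a fiber bundle with compact fiber $L$. In particular $h$ is proper.

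If $B$ is a circle, then $U$ is open and compact. So $U=M$ and $S=\emptyset$, and we are done. From now on we take $B=(0,1)$, oriented so that $Xh>0$. We shall use the following fact.
\begin{itemize}
\item[$(*)$] {\sl Along an arc in $U$ transverse to $\fa$, the function $h$ is strictly monotone. If the arc tends to an endpoint outside $U$, then $h$ tends to $0$ or $1$ there.}
\end{itemize}
Indeed, the derivative of $h$ along the arc never vanishes. If the limit were in $(0,1)$, properness would put the endpoint in $U$.

\begin{Lemma}\label{gap}
In a box disjoint from $L$, the plaques outside $U$ form an interval, possibly empty or a single plaque.
\end{Lemma}

\begin{proof}
Otherwise the axis contains an open arc in $U$ with both endpoints outside $U$. By $(*)$, $h$ takes every value of $(0,1)$ on this arc. So the arc meets $L$, a contradiction.
\end{proof}

\begin{Lemma}\label{all}
We have $U=M\setminus S$.
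\end{Lemma}

\begin{proof}
Since $L$ is a compact subset of $U$, each point $p$ of $\partial U=\overline U\setminus U$ is the origin of a box $V$ disjoint from $L$. By Lemma~\ref{gap}, $\partial U\cap V$ consists of at most two plaques, the ends of the interval. If $p\in S$, the interval contains the lowest plaque $V\cap S$, which is a limit of plaques in $U$. The interval is then this single plaque, that is,
\begin{equation}\label{punct}
V\setminus S\subset U\qquad\text{when }p\in\partial U\cap S.
\end{equation}
It follows that $\partial U\setminus S$ is closed in $M$ and is locally a plaque. It is therefore a finite union of compact leaves.

Suppose that $K$ is one of them. The flow of $X$ gives a collar $K\times[-\ve,\ve]$ meeting $\partial U$ only in $K$. Each side of $K$ in this collar is connected, so it is contained in $U$ or disjoint from $U$. At least one side is contained in $U$, because $K\subset\overline U$. Replacing $X,h$ by $-X,1-h$ if necessary, we may assume that $K\times(0,\ve]\subset U$. There $\partial h/\partial s>0$, and $(*)$ gives $h(z,s)\to0$ as $s\to0$. By Lemma~\ref{graph} with $J=(0,\min_z h(z,\ve))$, some leaf in $U$ is diffeomorphic to $K$. Hence $K\subset G\cap\overline U=U$, a contradiction.

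So $\partial U\subset S$, and (\ref{punct}) shows that $\overline U$ is open. Therefore $\overline U=M$ and $U=M\setminus S$.
\end{proof}

All leaves are thus diffeomorphic to $L$, and $S\neq\emptyset$ because $U$ is not compact. The next lemma completes the proof of Theorem C.

\begin{Lemma}\label{function}
The set $S$ has exactly two components $N_0,N_1$. After composition with a diffeomorphism of $(0,1)$, the map $h$ extends to a Bott-Morse function $f\colon M\to[0,1]$ with $N_i=f^{-1}(i)$.
\end{Lemma}

\begin{proof}
In a singular box $h$ depends only on $|y|$, and by $(*)$ it tends to $0$ or $1$ as $y\to0$. So $h$ has a continuous extension $f\colon M\to[0,1]$, and $S$ is the disjoint union of $N_0=f^{-1}(0)$ and $N_1=f^{-1}(1)$. The set
$$N_0=\bigcap_{0<t<1}\overline{h^{-1}((0,t))}$$
is a nested intersection of nonempty compact connected sets. It is therefore nonempty and connected, and likewise so is $N_1$.

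Choose boxes at points $p_0\in N_0$ and $p_1\in N_1$. In them $h=g_0(|y|^2)$ and $1-h=g_1(|y|^2)$ respectively, where $g_i(t)$ is smooth with positive derivative for small $t>0$ and tends to $0$ with $t$. Compose $h$ with an increasing diffeomorphism of $(0,1)$ equal to $g_0^{-1}(t)$ near $0$ and to $1-g_1^{-1}(1-t)$ near $1$. Now $f=|y|^2$ near $p_0$ and $f=1-|y|^2$ near $p_1$.

Call $p\in S$ {\it good} if $f$ is smooth near $p$ and its Hessian at $p$ is nondegenerate normally to $S$. In any singular box $V$ the function $f$ is independent of $x$, so either all points of $V\cap S$ are good or none is. Since $p_0,p_1$ are good and $N_0,N_1$ are connected, every point of $S$ is good. Outside $S$ the function $f=h$ is a submersion, so $f$ is Bott-Morse with critical set $S$.
\end{proof}

\subsection{Proof of Theorem A}

Assume first that $\fa$ is transversally orientable. If a component $N$ of $S$ has codimension $k\ge3$ and finite fundamental group, Theorem B gives a leaf that is an $S^{k-1}$-bundle over $N$. As $S^{k-1}$ is simply connected, this leaf has the same fundamental group as $N$. So under either hypothesis there is a compact leaf $L$ with $\pi_1(L)$ finite. By Theorem B, every leaf diffeomorphic to $L$ has a product neighborhood. Theorem C now gives (ii) and shows that all leaves are diffeomorphic to $L$. Shrinking their product neighborhoods shows that they are stable, which proves (i).

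In general, at each point of $M$ there are exactly two germs of transverse orientations of $\fa|_{M\setminus S}$. This includes the points of $S$, since in a singular box $V\setminus S$ is connected and is transversally oriented by $dq$. These germs form a double covering of $M$. On a component of this covering, the lifted foliation is transversally oriented, has center singularities, and inherits the hypothesis of the theorem. By the first case, its leaves are compact, have finite fundamental group, and have arbitrarily small open neighborhoods that are unions of leaves. Every leaf $K$ of $\fa$ is covered by one of them with at most two sheets. So $K$ is compact with finite fundamental group, and the images of those neighborhoods show that $K$ is stable. \qed

\begin{Remark}
In Theorem C it is not enough that $L$ itself have a product neighborhood. Take the example in \cite[\S4]{SS1}, where $S^3$ is the union of a Reeb component and a solid torus foliated by concentric tori. If $L$ is an inner torus, then $\partial U\setminus S$ is the boundary of the Reeb component. It is diffeomorphic to $L$, as in the proof of Lemma~\ref{all}, but it has no product neighborhood.
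\end{Remark}

\section{Compact foliations and a cohomological criterion}

Theorem C applies in two more situations. For these we quote two classical results about a compact leaf $K$ of a transversally oriented codimension one foliation. If the holonomy of $K$ is trivial, then $K$ has a product neighborhood \cite{Reeb}. If $H^1(K;\re)=0$, then the holonomy of $K$ is trivial \cite{Th}.

\begin{Corollary}
Let $\fa$ be a transversally oriented foliation with Bott-Morse singularities of center type on a closed connected manifold, with $\sing(\fa)\ne\emptyset$. The conclusion of Theorem~{\rm A(ii)} holds if all leaves are compact, or if some compact leaf $L$ has $H^1(L;\re)=0$.
\end{Corollary}

\begin{proof}
In the second case the two quoted results give the hypothesis of Theorem C. In the first case it suffices to see that all holonomy is trivial. A holonomy map is increasing and fixes $0$. If it moves a point $s$ near $0$, then the forward or the backward iterates of $s$ form an infinite set between $0$ and $s$. They all lie on one compact leaf, which can meet a compact transverse arc only finitely often, a contradiction.
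\end{proof}

The first case is also obtained in \cite{SS1}, where it leads to the description of $M$ as a union of two disc bundles. Hypotheses on $H^1$ are used for deformations of Bott-Morse foliations in \cite{MSS}.

\end{document}
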